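# Weakly hyperbolic systems without a symmetrizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gevrey well-posedness theorem of Colombini, Nishitani and Rauch for weakly hyperbolic systems. A frequency localization turns the system into a family of ordinary differential equations, up to an error that Duhamel's formula absorbs. The proof uses no symmetrizer, no pseudodifferential calculus and no Gårding inequality. It treats Lipschitz and Hölder dependence on time together and allows larger Gevrey indices.

## 1. Results

Consider, on $[0,T]\times\mathbb R^d$, the $m\times m$ system
$$
Lu:=\partial_tu-\sum_{j=1}^dA_j(t,x)\partial_{x_j}u+B(t,x)u=f,\qquad u(0)=g. \tag{1}
$$
Write $A(t,x,\xi)=\sum A_j(t,x)\xi_j$, $D=-i\partial_x$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The norms of $L^2$ and $H^b$ are $\|\cdot\|$ and $\|\cdot\|_b$. The operator norm of a matrix is $|\cdot|$.

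Fix $s>1$ and put $\rho=1/s$. Let $X_c$ be the Hilbert space with norm $\|e^{c\langle D\rangle^\rho}u\|$. The compactly supported Gevrey class $\mathcal G^s_0$ is the union, over $c,R>0$, of the spaces $\{u\in X_c:\ u=0\text{ for }|x|>R\}$. As usual, continuity or integrability in $t$ with values in $\mathcal G_0^s$ refers to one of these spaces.

We make two assumptions.

**(R)** The coefficients are continuous and equal to matrices $A_j^\infty(t)$, $B^\infty(t)$ for $|x|\ge R$. For some $0<\kappa\le1$ and all $\alpha$,
$$
|\partial_x^\alpha A_j|+|\partial_x^\alpha B|\le C^{|\alpha|+1}|\alpha|!^s,\qquad
|\partial_x^\alpha A_j(t,x)-\partial_x^\alpha A_j(t',x)|\le C_\alpha|t-t'|^\kappa .
$$

**(H)** There are integers $N\ge\theta\ge0$ and constants $C_1,\varepsilon_0>0$ such that
$$
\mathcal H_N(t,x,\omega;\varepsilon):=\sum_{n=0}^N\frac{(\varepsilon\omega\cdot D_x)^n}{n!}A(t,x,\omega)
\quad\text{satisfies}\quad
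|e^{ih\mathcal H_N}|\le C_1\varepsilon^{-\theta}e^{C_1\varepsilon h}
$$
for all $t,x$, all $|\omega|=1$, $h\ge0$ and $0<\varepsilon\le\varepsilon_0$.

With $N=\max\{2\theta,m\}$, (H) is the upper bound in the $\theta$-regularity hypothesis of [CNR]. It is stated there for $x$ in compact sets, which is equivalent under (R). We do not need the accompanying lower bound.

**Theorem 1.** *Assume (R), (H) and*
$$
1<s\le1+\min\Big\{\frac1{2\theta+1},\ \frac{\kappa}{\theta+1}\Big\}. \tag{2}
$$
*For every $c>0$ there is $T_0\in(0,T]$ with the following property. If $g\in X_c$ and $f\in L^1([0,T];X_c)$ vanish for $x$ outside a compact set, then (1) has a unique solution $u\in C([0,T_0];\mathcal G_0^s)$.*

### Previous results

Gevrey well-posedness for general hyperbolic operators is due to Bronshtein [B], who used a parametrix. For systems with real eigenvalues of multiplicity at most $r$ and coefficients $\kappa$-Hölder in time, Kajitani and Yuzawa [KY] obtained the range $s<1+\kappa/r$. They reduce to a parabolic system and construct its evolution operator by the Tanabe–Sobolevskii method in a scale of Banach spaces. For $r=2$ this threshold is sharp [CJS].

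Colombini, Nishitani and Rauch introduced $\theta$, which reflects block size rather than multiplicity. Their main theorem [CNR, Theorem 1.1] is the conclusion of Theorem 1 for $\kappa=1$ and
$$
s\le 1+\max\Big\{\frac1{6\theta+1},\frac1{4\theta+2}\Big\}.
$$
Their Theorem 1.2 treats $\kappa<1$ under the further condition $s\le1+\kappa/(3\theta+2-\kappa)$. Both ranges lie inside (2). So Theorem 1 contains both theorems, including the endpoints and the uniform existence time of their Remark 1.1.

### What is new

The main contribution is the proof of Theorem 1, in Sections 2–4. The proof in [CNR] constructs a Lyapunov symmetrizer and estimates all its derivatives. It then uses the Weyl–Hörmander calculus, the sharp Gårding inequality for systems, two energy estimates and, for $\kappa<1$, a mollification in time.

We replace all of this by one localization lemma and one application of Duhamel's formula. Solving the frozen ordinary differential equations gains $\sigma=1-(\theta+1)(1-\rho)$ derivatives, with a small constant. Localizing in frequency loses half a derivative. The estimate therefore closes when $\sigma\ge1/2$. No matrix exponential is differentiated in $x$ or $\xi$.

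Section 5 is not needed for Theorem 1. It uses the maximum principle to show that every hyperbolic system satisfies (H) with $\theta=m-1$, which in [CNR] rests on the root-splitting analysis of their Section 3. The same lemma gives the Kajitani–Yuzawa index, with the endpoint included and with $\theta+1$ in place of the multiplicity.

**Theorem 2.** *Theorem 1 remains true with (2) replaced by $1<s\le1+\kappa/(\theta+1)$.*

We borrow several ideas. The decreasing Gevrey weight, the frozen matrices and the frequency truncation follow [CNR]. Windows of width $\langle\xi\rangle^{1/2}$ come from the wave packets of Córdoba and Fefferman [CF], which Métivier [M] applied to systems with a Lipschitz symmetrizer. Freezing time in Duhamel's formula is the classical parabolic device behind the method of [KY].

## 2. The weight and the frozen matrices

Put $\sigma=1-(\theta+1)(1-\rho)=\rho-\theta(1-\rho)$. The upper bound in (2) says exactly that
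$$
\sigma\ge\tfrac12,\qquad \sigma\ge1-\kappa\rho. \tag{3}
$$

By (R), the Fourier transforms of $A_j-A_j^\infty$ and $B-B^\infty$ are $O(e^{-c_0|k|^\rho})$ for some $c_0>0$. So each coefficient is a superposition of modes
$$
\int b(t,k)\,e^{ik\cdot x}\,d\mu(k), \tag{4}
$$
where $\mu$ is the unit mass at $0$ plus $e^{-c_0|k|^\rho}dk$, and the matrix $b$ is bounded and continuous in $t$.

**The weight.** Fix $\tau$ with $0<2\tau<\min\{c,c_0,\varepsilon_0\}$. Let $a\ge1$ be a large parameter. For $0\le t\le T_0:=\min\{T,\tau/a\}$ set
$$
\gamma(\xi)=a\big(\langle\xi\rangle+a^{1/(1-\rho)}\big)^\rho,\qquad
\phi(t,\xi)=2\tau\langle\xi\rangle^\rho-t\gamma(\xi).
$$
The shift in $\gamma$ is chosen so that
$$
\gamma(\xi)\ge a\langle\xi\rangle^\rho,\qquad|\nabla\gamma|\le1. \tag{5}
$$
Until $a$ is fixed, constants $C$ are independent of $a$ and of the parameter $\delta$ below. We often omit $t$, and $\nabla$ always acts on the frequency variable.

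As a function of $\lambda=\langle\xi\rangle$, the weight $\phi$ has derivative between $\tau\rho\lambda^{\rho-1}$ and $2\tau\rho\lambda^{\rho-1}$, and second derivative $O(\lambda^{\rho-2})$. Hence $\nabla\phi(\xi)$ is a positive multiple of $\xi$, and
$$
\begin{gathered}
\tau\rho|\xi|\langle\xi\rangle^{\rho-2}\le|\nabla\phi(\xi)|\le2\tau\langle\xi\rangle^{\rho-1},\qquad
|\nabla^2\phi(\xi)|\le C\langle\xi\rangle^{-1},\\
|\phi(\eta+k)-\phi(\eta)|\le2\tau|k|^\rho .
\end{gathered} \tag{6}
$$

We write $K$ for any quantity of the form $C\langle k\rangle^Ce^{2\tau|k|^\rho}$. Since $2\tau<c_0$, we have $\int K\,d\mu\le C$. By (6), the operator
$$
e^{\phi(D)}e^{ik\cdot x}e^{-\phi(D)}=e^{ik\cdot x}e^{\phi(D+k)-\phi(D)} \tag{7}
$$
has norm at most $K$ on any given Sobolev space. By (4), the conjugates of $A_j$ and $B$ are therefore bounded on every Sobolev space, and they are strongly continuous in $t$. The same computation shows that $A_j$ and $B$ are bounded on $X_{\tau/2}$.

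**The conjugated operator.** To obtain existence we include a truncation. For $0\le\delta\le1$ let $\chi(\xi)=\xi/\langle\delta\xi\rangle$. This map is $1$-Lipschitz, and it is bounded if $\delta>0$. Put $L_\delta=\partial_t-iA(t,x,\chi(D))+B$, so that $L_0=L$. Then
$$
e^{\phi(t,D)}L_\delta\, e^{-\phi(t,D)}=\partial_t-G,\qquad
G=e^{\phi(t,D)}\big(iA(t,x,\chi(D))-B\big)e^{-\phi(t,D)}-\gamma(D).
$$
Near the frequency $\xi$ we shall replace $G$ by multiplication by the matrix
$$
M_\xi(t,x)=i\sum_{n=0}^N\frac{(\nabla\phi(t,\xi)\cdot D_x)^n}{n!}A(t,x,\chi(\xi))-\gamma(\xi).
$$

**Lemma 3.** *Write $\Lambda=\langle\xi\rangle$. For large $a$ and all $h\ge0$,*
$$
|e^{hM_\xi(t,x)}|\le E(h):=C\Lambda^{\rho-\sigma}e^{-ah\Lambda^\rho/2},\qquad
|M_\xi(t,x)-M_\xi(t',x)|\le C\Lambda|t-t'|^\kappa .
$$

*Proof.* For $|\xi|\ge1$ we have
$$
M_\xi+\gamma(\xi)=i|\chi(\xi)|\,\mathcal H_N(t,x,\xi/|\xi|;\varepsilon),\qquad \varepsilon=|\nabla\phi(t,\xi)|.
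$$
By (6), $\varepsilon\le\varepsilon_0$ and $\varepsilon\asymp\Lambda^{\rho-1}$. So (H) gives $|e^{h(M_\xi+\gamma(\xi))}|\le C\Lambda^{\rho-\sigma}e^{Ch\Lambda^\rho}$. This also holds for $|\xi|\le1$, where $M_\xi+\gamma(\xi)$ is bounded. The first bound now follows from (5).

The second follows from (R), because $\nabla\phi$ is bounded and $|\partial_t\nabla\phi|=|\nabla\gamma|\le1$. ∎

## 3. Localization

Fix a real $\psi\in C_0^\infty(\{|z|<1/2\})$ with $\int\psi^2=1$, and set
$$
\psi_\xi(\eta)=\langle\eta\rangle^{-d/4}\,\psi\big((\xi-\eta)\langle\eta\rangle^{-1/2}\big).
$$
Let $|\cdot|_*$ denote the norm of $L^2(d\xi)$, with $\eta$ fixed. By scaling,
$$
|\psi_\xi(\eta)|_*=1,\qquad
\big|\,|\xi-\eta|\,\psi_\xi(\eta)\big|_*\le\langle\eta\rangle^{1/2},\qquad
|\nabla_\eta\psi_\xi(\eta)|_*\le C\langle\eta\rangle^{-1/2}. \tag{8}
$$
Since $\langle\xi\rangle\asymp\langle\eta\rangle$ where $\psi_\xi(\eta)\neq0$, Plancherel's theorem gives
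$$
\int\langle\xi\rangle^{2b}\|\psi_\xi(D)v\|^2\,d\xi\asymp\|v\|_b^2\qquad(0\le b\le1). \tag{9}
$$

**Lemma 4.** *For $v\in H^\infty$, the error $r_\xi=\psi_\xi(D)Gv-M_\xi\psi_\xi(D)v$ satisfies*
$$
\int\|r_\xi\|^2\,d\xi\le C\|v\|_\sigma^2. \tag{10}
$$

*Proof.* The conjugate of $B$ is bounded on $L^2$, so by (9) it contributes at most $C\|v\|^2$.

The terms containing $\gamma$ give the Fourier multiplier $(\gamma(\xi)-\gamma(\eta))\psi_\xi(\eta)$. Its $|\cdot|_*$-norm is at most $\langle\eta\rangle^{1/2}$ by (5) and (8). So it contributes at most $\|v\|_{1/2}^2\le\|v\|_\sigma^2$.

For the principal part, by (4) and Minkowski's inequality, it suffices to treat a single mode $A(x,\xi)=e^{ik\cdot x}\xi_j$ and obtain the bound $K^2\|v\|_\sigma^2$. Let $e_N(z)=\sum_{n\le N}z^n/n!$ and put
$$
p(\eta)=e^{\phi(\eta+k)-\phi(\eta)}\chi_j(\eta),\qquad
q(\eta)=e_N\big(k\cdot\nabla\phi(\eta)\big)\chi_j(\eta).
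$$
By (7), the error for this mode is $ie^{ik\cdot x}\Theta_\xi(D)v$, where
$$
\Theta_\xi(\eta)=\psi_\xi(\eta+k)p(\eta)-\psi_\xi(\eta)q(\xi).
$$
By Plancherel's theorem, it remains to show that $|\Theta_\xi(\eta)|_*\le K\langle\eta\rangle^\sigma$.

We first check that
$$
|q(\eta)|\le K\langle\eta\rangle,\qquad|\nabla q|\le K,\qquad|p(\eta)-q(\eta)|\le K\langle\eta\rangle^\sigma. \tag{11}
$$
The first two bounds are immediate from (6). For the third, put $U=\phi(\eta+k)-\phi(\eta)$ and $V=k\cdot\nabla\phi(\eta)$. Every point $\eta'$ of the segment $[\eta,\eta+k]$ satisfies
$$
\langle\eta'\rangle^{-1}\le2\langle k\rangle\langle\eta\rangle^{-1}. \tag{12}
$$
So Taylor's formula and (6) give
$$
|U|+|V|\le C\langle k\rangle^2\langle\eta\rangle^{\rho-1},\qquad
|U-V|\le C\langle k\rangle^3\langle\eta\rangle^{-1},\qquad |U|\le2\tau|k|^\rho .
$$
Therefore
$$
|e^U-e_N(V)|\le|U|^{N+1}e^{|U|}+|e_N(U)-e_N(V)|
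\le K\big(\langle\eta\rangle^{-(N+1)(1-\rho)}+\langle\eta\rangle^{-1}\big).
$$
This is at most $K\langle\eta\rangle^{\sigma-1}$, because $N\ge\theta$ and $\sigma\ge0$. This proves (11).

Now split
$$
\Theta_\xi(\eta)=\psi_\xi(\eta+k)\big(p(\eta)-q(\eta)\big)
+\big(\psi_\xi(\eta+k)-\psi_\xi(\eta)\big)q(\eta)
+\psi_\xi(\eta)\big(q(\eta)-q(\xi)\big).
$$
By (8), (11) and (12), the $|\cdot|_*$-norms of the three terms are at most $K\langle\eta\rangle^\sigma$, $K\langle\eta\rangle^{1/2}$ and $K\langle\eta\rangle^{1/2}$. Since $\sigma\ge1/2$, the lemma follows. ∎

## 4. Proof of Theorem 1

### The a priori estimate

Let $I=[0,T_1]\subset[0,T_0]$. Suppose that $v\in C(I;H^\infty)$ and $F:=\partial_tv-Gv\in L^1(I;H^\infty)$. We claim that for $a$ large, uniformly in $\delta$ and $T_1$,
$$
\|v\|_{L^2(I;H^\sigma)}\le C\big(\|v(0)\|_{\rho/2}+\|F\|_{L^1(I;H^{\rho/2})}\big). \tag{13}
$$

Fix $\xi$. The function $w=\psi_\xi(D)v$ solves
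$$
\partial_tw=M_\xi w+r_\xi+F_\xi,\qquad F_\xi=\psi_\xi(D)F,
$$
which is an ordinary differential equation at each point $x$. Freeze the matrix at the final time $t$. Duhamel's formula gives
$$
w(t)=e^{tM_\xi(t)}w(0)+\int_0^te^{(t-t')M_\xi(t)}\Big[\big(M_\xi(t')-M_\xi(t)\big)w(t')+r_\xi(t')+F_\xi(t')\Big]dt'.
$$
By Lemma 3, $y(t)=\|\psi_\xi(D)v(t)\|$ satisfies
$$
y(t)\le E(t)y(0)+\int_0^tE(t-t')\Big[C\Lambda(t-t')^\kappa y(t')+\|r_\xi(t')\|+\|F_\xi(t')\|\Big]dt'. \tag{14}
$$

Direct integration over $h\in(0,\infty)$ gives
$$
\|E\|_{L^1}\le\frac Ca\Lambda^{-\sigma},\qquad
\|E\|_{L^2}\le C\Lambda^{\rho/2-\sigma},\qquad
\|\Lambda h^\kappa E\|_{L^1}\le\frac Ca\Lambda^{1-\kappa\rho-\sigma}\le\frac Ca .
$$
The last inequality uses the second condition in (3).

Take the $L^2(I)$ norm in (14) and apply Young's convolution inequality. For large $a$, the term containing $y(t')$ is absorbed on the left. This leaves
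$$
\Lambda^\sigma\|y\|_{L^2(I)}\le\frac Ca\|r_\xi\|_{L^2(I;L^2)}+C\Lambda^{\rho/2}\big(y(0)+\|F_\xi\|_{L^1(I;L^2)}\big).
$$
Now take the $L^2(d\xi)$ norm. By (9), (10) and Minkowski's inequality,
$$
\|v\|_{L^2(I;H^\sigma)}\le\frac Ca\|v\|_{L^2(I;H^\sigma)}+C\big(\|v(0)\|_{\rho/2}+\|F\|_{L^1(I;H^{\rho/2})}\big).
$$
This proves (13) for large $a$. We fix such an $a$. The time $T_0$ then depends only on $L$, $s$, $T$ and $c$.

### Existence

Let $\delta>0$. On every Sobolev space, $G+\gamma(D)$ is bounded and $e^{-t\gamma(D)}$ is a contraction semigroup. Picard iteration therefore gives $v_\delta\in C([0,T_0];H^\infty)$ with
$$
\partial_tv_\delta-Gv_\delta=e^{\phi(t,D)}f,\qquad v_\delta(0)=e^{\phi(0,D)}g.
$$
These data lie in $L^1([0,T_0];H^\infty)$ and $H^\infty$ because $2\tau<c$.

We have $\phi\ge\tau\langle\xi\rangle^\rho-C$. So by (13), the functions $u_\delta=e^{-\phi(t,D)}v_\delta$ are bounded in $L^2([0,T_0];X_\tau)$. They satisfy $L_\delta u_\delta=f$ and $u_\delta(0)=g$.

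Let $u$ be a weak limit along a sequence $\delta\to0$. Since $\chi(D)\to D$ in operator norm from $X_\tau$ to $X_{\tau/2}$, we obtain
$$
u(t)=g+\int_0^t\big(iA(t',x,D)u-Bu+f\big)\,dt'.
$$
The integrand lies in $L^1([0,T_0];X_{\tau/2})$. Thus $u\in C([0,T_0];X_{\tau/2})$ and $u$ solves (1).

### Compact support

Let $L^\infty$ be the operator with coefficients $A_j^\infty(t)$ and $B^\infty(t)$. Both $g$ and $\tilde f:=L^\infty u=f+(L^\infty-L)u$ vanish outside a fixed ball, so their Fourier transforms are entire of exponential type. Moreover,
$$
\partial_t\hat u=\big(iA^\infty(t,\xi)-B^\infty(t)\big)\hat u+\widehat{\tilde f},\qquad \hat u(0)=\hat g.
$$
Solving this equation for complex $\xi$ extends $\hat u(t,\cdot)$ to an entire function. By Gronwall's lemma, it is bounded by $Ce^{R'|\xi|}$ with $R'$ independent of $t$.

By the Paley–Wiener theorem [SW, Chapter III, §4], an entire function with this bound that is square integrable on $\mathbb R^d$ is the Fourier transform of a function supported in $|x|\le R'$. Hence $u\in C([0,T_0];\mathcal G^s_0)$.

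### Uniqueness

Let $u\in C([0,T_0];X_{c'})$ solve (1) with zero data. Repeat the construction of the weight with $c'$ in place of $c$, obtaining parameters $\tau'$ and $a'$. Then (13), with $\delta=0$ and $v=e^{\phi(t,D)}u$, shows that $u=0$ for $t\le\min\{T_0,\tau'/a'\}$.

The parameters $\tau'$ and $a'$ can be chosen independently of the initial time. Finitely many repetitions give $u=0$ on $[0,T_0]$. This completes the proof of Theorem 1. ∎

## 5. Complements

### 5.1 Hyperbolicity implies (H)

We use two standard facts about $m\times m$ matrices. In both, $h$ ranges over $[0,\infty)$.

**(a)** If $|e^{hS}|\le\Gamma e^{bh}$, then $|e^{h(S+S')}|\le\Gamma e^{(b+\Gamma|S'|)h}$. This follows from Duhamel's formula and Gronwall's lemma.

**(b)** If the eigenvalues of $S$ have real part at most $0$, then $|e^{hS}|\le\varepsilon^{1-m}e^{C_m|S|\varepsilon h}$ for $0<\varepsilon\le1$. To see this, triangularize $S$ unitarily and conjugate by $\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{m-1})$. This makes the off-diagonal part $O(\varepsilon|S|)$.

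The next lemma adapts the Phragmén–Lindelöf argument for Bernstein's inequality.

**Lemma 5.** *Let $n\ge2m$. Let $S$ be an $m\times m$ matrix function of class $C^{n+1}$ on $[-1,1]$, with $|e^{hS(y)}|\le\Gamma$ for all $y$ and all $h\ge0$. Let $P$ be its Taylor polynomial of degree $n$ at $0$. Then, for complex $|z|\le1$, $h\ge0$ and $j\le n$,*
$$
|e^{hP(z)}|\le\Gamma e^{Ch|z|},\qquad\big|\partial_y^je^{hS(y)}|_{y=0}\big|\le C\Gamma(1+h)^j.
$$
*The constant $C$ depends only on $m$, $n$ and a bound for $\|S\|_{C^{n+1}}$. It does not depend on $\Gamma$.*

*Proof.* The hypothesis forces $\Gamma\ge1$ and places the eigenvalues of $S(y)$ in the closed left half-plane. For real $y\ne0$, combine it with (b) for $\varepsilon=y^2$ to get
$$
|e^{hS(y)}|\le\min\{\Gamma,|y|^{2-2m}\}\,e^{Chy^2}.
$$
Since $|P(y)-S(y)|\le C|y|^{2m}$, fact (a) gives $|e^{hP(y)}|\le\Gamma e^{C_2hy^2}$ on $[-1,1]$. Enlarge $C_2$ so that $|P(z)|\le C_2$ for $|z|=1$.

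The function $W(z)=\operatorname{Re}(z^2)+2|\operatorname{Im}z|$ is harmonic in the upper and lower half-discs. It equals $y^2$ at real points $y$, and it is at least $1$ on the unit circle. The function $\log|e^{hP(z)}|$ is subharmonic. The maximum principle in each half-disc therefore gives
$$
|e^{hP(z)}|\le\Gamma e^{C_2hW(z)}\le\Gamma e^{3C_2h|z|}.
$$
Finally, $e^{hS}$ and $e^{hP}$ have the same derivatives at $0$ up to order $n$. Cauchy's estimate on $|z|=1/(1+h)$ gives the second bound. ∎

**Proposition 6.** *Assume (R), and suppose that $|e^{ihA(t,x,\omega)}|\le C(1+h)^\theta$ for all $t,x$, all $|\omega|=1$ and $h\ge0$. Then (H) holds with this $\theta$ and every $N\ge\theta$.*

*Proof.* For $0<\varepsilon\le1$ we have $(1+h)^\theta\le C\varepsilon^{-\theta}e^{\varepsilon h}$. Apply Lemma 5 with
$$
S(y)=iA(t,x+y\omega,\omega)-\varepsilon,\qquad\Gamma=C\varepsilon^{-\theta},\qquad n=\max\{2m,N\}.
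$$
Since $P(-i\varepsilon)=i\mathcal H_n-\varepsilon$, we obtain the bound in (H) for $\mathcal H_n$. Since $\mathcal H_N-\mathcal H_n=O(\varepsilon^{\theta+1})$, fact (a) gives it for $\mathcal H_N$. ∎

Suppose that $A(t,x,\omega)$ always has real eigenvalues. Then (b), with $\varepsilon=1/(1+h)$, verifies the assumption of Proposition 6 for $\theta=m-1$. So Theorems 1 and 2 apply to every hyperbolic system satisfying (R), for $s$ in the corresponding range. If $A$ is also uniformly diagonalizable, one can take $\theta=0$.

### 5.2 Proof of Theorem 2

We now know only that $\sigma\ge1-\kappa\rho\ge1-\rho$ and $\rho\ge1/2$. The condition $\sigma\ge1/2$ was used only in Lemma 4, and it was not needed for (11). So it suffices to find new windows $\psi_\xi$ and errors $r_\xi$ for which (9), (10) and (14) hold. The change is to apply the window after Duhamel's formula.

Set
$$
\beta=\langle\xi\rangle^{1-\rho},\qquad Z=\langle(\eta-\xi)/\beta\rangle,\qquad l=2d+4,
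$$
and redefine
$$
\psi_\xi(\eta)=\beta^{-d/2}Z^{-l},\qquad r_\xi=\psi_\xi(D)(G-M_\xi)v.
$$

**Proof of (9).** From $|\xi-\eta|\le Z\langle\xi\rangle^{1/2}$ we get $\langle\eta\rangle\le2Z\langle\xi\rangle$ and $\langle\xi\rangle\le2\langle\eta\rangle+Z^2$. So $\langle\xi\rangle/\langle\eta\rangle$ and its inverse are at most $3Z^2$.

Put $\beta'=\langle\eta\rangle^{1-\rho}$ and $Z'=\langle(\eta-\xi)/\beta'\rangle$. It follows that $(\beta/\beta')^{\pm1}\le2Z$ and $Z'\le2Z^2$. Hence, for $0\le b\le1$,
$$
Z^2\langle\xi\rangle^{2b}\psi_\xi(\eta)^2\le C\langle\eta\rangle^{2b}(\beta')^{-d}Z^{6+d-2l}\le C\langle\eta\rangle^{2b}(\beta')^{-d}(Z')^{-d-1}.
$$
Integration in $\xi$ gives the upper bound in (9). Taking $b=1-\rho$, it also gives
$$
\big|\,|\xi-\eta|\,\psi_\xi(\eta)\big|_*\le C\langle\eta\rangle^{1-\rho}\le C\langle\eta\rangle^\sigma. \tag{15}
$$
The lower bound in (9) comes from the ball $|\xi-\eta|\le\beta'/2$, on which $\langle\xi\rangle\asymp\langle\eta\rangle$ and $Z\asymp1$.

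**Proof of (10).** The terms containing $B$ and $\gamma$ are treated as before, using (9) and (15). For a single mode of $A$, the multiplier is now
$$
\Theta_\xi(\eta)=\psi_\xi(\eta+k)\big(p(\eta)-q(\xi)\big).
$$
By (11), $|p(\eta)-q(\xi)|\le K(\langle\eta\rangle^\sigma+|\xi-\eta-k|)$. Use $|\psi_\xi(\eta+k)|_*\le C$ and (15) at the point $\eta+k$. This gives $|\Theta_\xi(\eta)|_*\le K\langle\eta\rangle^\sigma$, as required.

**Proof of (14).** For any smooth matrix function $Q(x)$,
$$
\|\psi_\xi(D)(Qv)\|\le C\max_{|\alpha|\le l}\big(\beta^{-|\alpha|}\|\partial^\alpha Q\|_{L^\infty}\big)\,\|\psi_\xi(D)v\|. \tag{16}
$$
Indeed, after modulation by $e^{-i\xi\cdot x}$ and dilation by $\beta$, this says that a function with $l$ bounded derivatives multiplies $H^{-l}$. That follows from Leibniz' rule and duality.

For $|\xi|\ge1$ and a unit vector $\nu$, apply Lemma 5 with $n=\max\{2m,l\}$, $\varepsilon=|\nabla\phi(t,\xi)|$ and
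$$
S(y)=i\mathcal H_N(t,x+y\nu,\xi/|\xi|;\varepsilon)-C_1\varepsilon,\qquad\Gamma=C_1\varepsilon^{-\theta}.
$$
Mixed derivatives are linear combinations of directional derivatives of the same order. So, for $|\alpha|\le l$,
$$
|\partial_x^\alpha e^{hM_\xi}|\le C\Lambda^{\rho-\sigma}(1+h\Lambda)^{|\alpha|}e^{(C-a)h\Lambda^\rho}.
$$
This also holds for $|\xi|\le1$, where $M_\xi+\gamma(\xi)$ and its $x$-derivatives are bounded. Since $1+h\Lambda\le\beta e^{h\Lambda^\rho}$, the right side is at most $C\beta^{|\alpha|}E(h)$ for large $a$. As in Lemma 3, we also have
$$
|\partial_x^\alpha(M_\xi(t')-M_\xi(t))|\le C\Lambda|t-t'|^\kappa.
$$

Write Duhamel's formula for $\partial_tv=M_\xi v+(G-M_\xi)v+F$, again freezing $M_\xi$ at the final time. Apply $\psi_\xi(D)$. Use (16) for $Q=e^{hM_\xi(t)}$ and for $Q=M_\xi(t')-M_\xi(t)$, recalling that $\beta\ge1$. The result is (14), with a larger constant in $E$. The rest of Section 4 applies unchanged. ∎
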